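\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\bf Integral cohomology of weak Fano threefolds with small anticanonical morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integral cohomology is shown to be torsion free for every smooth projective weak Fano threefold whose anticanonical morphism contracts no divisor. Equivalently, a terminal Gorenstein Fano threefold with a nonzero Artin--Mumford invariant has no projective small resolution. This settles the small case of a problem raised by Corti, Haskins, Nordstr\"om and Pacini. The result applies, in particular, to the corresponding building blocks of $G_2$-manifolds.
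\end{abstract}

\section*{Introduction}

The torsion of $H^3(Y,\Z)$ is a birational invariant of a smooth projective variety $Y$, which Artin and Mumford \cite{AM} used to find irrational unirational threefolds. The classification of smooth Fano threefolds shows that it vanishes for them. It can be nonzero for Fano fourfolds \cite{OR}.

A smooth projective threefold is \emph{weak Fano} if its anticanonical class is nef and big. There are hundreds of thousands of families of these, and no classification. Corti, Haskins, Nordstr\"om and Pacini \cite{CHNP} use them to produce the building blocks of twisted connected sum $G_2$-manifolds, and for this they need to know whether $H^3(Y,\Z)$ has torsion. They record that they have neither an example with torsion nor a proof that there is none (see the Introduction and Remark 5.8 of \cite{CHNP}).

The candidates which they discuss are small resolutions of nodal Fano threefolds. Torsion does occur for these, as in the quartic double solid of \cite{AM} and the sextic double solid of \cite{IKP}, but in the known examples no small resolution is projective. For quartic double solids, Endra\ss{} \cite{En1} showed that this is always so.

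We prove that it is so for all terminal Gorenstein Fano threefolds (Theorem \ref{main}). By deformation, the result extends to many anticanonical morphisms which contract divisors to curves (Corollary \ref{semi}). We do not settle the problem for all weak Fano threefolds. The cases left open are those where a divisor is contracted to a point or to a line, and those where a divisor is contracted and $|-K_Y|$ has base points.

The proof compares two bounds on the Picard number. Torsion forces many nodes, hence a large Picard number if the resolution is projective. For $2$-torsion we see this by Smith theory and even sets of nodes, following \cite{Cl,En1,En2}. For odd torsion we use the torsion class to glue a new unimodular lattice, and count singular fibres with the Borcherds form, as in \cite{BKPS}. The opposite bound comes from the minimal model program for weak Fano threefolds, developed by Prokhorov \cite{Pr} and Kaloghiros \cite{Ka}.

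Section 1 treats the sextic double solid, to which the count of nodes will be reduced. Theorem \ref{main} is proved in Section 2, and Section 3 contains the applications.

\section{Torsion and nodes of a sextic double solid}

We work over $\C$. Throughout, $p$ is a prime and $\theta=1-1/p$.

\begin{prop}\label{sextic}
Let $X$ be a factorial double cover of $\PP^3$, branched along a sextic whose singularities are $\mu$ nodes. If the third cohomology group of a resolution of $X$ has $p$-torsion, then $\mu\geq 62\theta$.
\end{prop}

\subsection{Small resolutions and their deformations}

A \emph{Fano threefold} $X$ has canonical Gorenstein singularities and ample $-K_X$. Its genus $g$ is given by $-K_X^3=2g-2$. It is \emph{prime} if $\Pic X=\Z K_X$. A crepant resolution $\tau:Z\to X$ is allowed to be a non-projective Moishezon manifold. We write
$$L=-K_Z,\qquad \rho=b_2(Z),$$
and call $L^2\cdot D$ the \emph{degree} of a divisor $D$. We have $H^2(Z,\Z)=\Pic Z$. The group $H^3(Z,\Z)$ has $p$-torsion if and only if some $\alpha\in H^2(Z,\F_p)$ is \emph{non-integral}, that is, not the reduction of an integral class.

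\begin{thm}[\cite{Na,JR2}]\label{smoothing}
A terminal Fano threefold deforms to a smooth Fano threefold with the same Picard group. On a nodal Fano threefold, any set of nodes can be smoothed while the others are kept.
\end{thm}

Let $h_g$ be the Hodge number $h^{1,2}$ of a smooth prime Fano threefold of genus $g$. By \cite{IP},
$$h_2,\dots,h_7=52,\ 30,\ 20,\ 14,\ 10,\ 7.$$

Let $X$ be prime with $\mu$ nodes, and let $Z$ be a small resolution. Then $\rho=1$ if and only if $X$ is factorial. The Euler number of $Z$ is
\begin{equation}\label{euler}
2+2\rho-b_3(Z)=4-2h_g+2\mu,\qquad\text{so that}\qquad \mu\leq h_g+\rho-1.
\end{equation}
The \emph{weight} $\wt(\alpha)$ of $\alpha\in H^2(Z,\F_p)$ is the number of exceptional curves $C$ with $\alpha\cdot C\neq0$. If $Z'$ is obtained by contracting some of these curves and smoothing the nodes, then, the Milnor fibres being $2$-connected,
\begin{equation}\label{conifold}
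H^2(Z',A)=\{\alpha\in H^2(Z,A)\mid \alpha\cdot C=0\text{ for the contracted curves }C\}
\end{equation}
for $A=\Z$ or $\F_p$. In particular, a class of weight zero is a multiple of $L$.

The next lemma is an argument of Beauville \cite{Be}; see also \cite[Section 6]{CHNP}.

\begin{lemma}\label{periods}
Let $\tau:Z\to X$ be a crepant resolution of a Fano threefold, and let $S\in|L|$ be a K3 surface with at most Du Val singularities.
\begin{itemize}
\item[(1)] If $\tau$ contracts no divisor to a point, then $H^2(Z,T_Z)=0$, and the map $H^2(Z,A)\to H^2(S,A)$ is injective for $A=\Z,\F_p$.
\item[(2)] Assume that $H^2(Z,T_Z)=0$ and that $\Pic Z$ injects in $\Pic S$, with image $N$. Then $\Def(Z,S)$ is smooth. It maps submersively onto $\Def(Z)$, and onto the space $\Def(S,N)$ of deformations of $S$ to which $N$ extends.
\end{itemize}
In case (2), a very general deformation of the pair has $\Pic(S)_\Q=N_\Q$.
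\end{lemma}

\begin{proof}
(1) These are the Akizuki--Nakano and Lefschetz theorems for semismall maps \cite{dCM}, since $T_Z=\Omega^2_Z\otimes L$. The manifold $Z\setminus S$ is semismall over an affine threefold, so it has no homology above degree $3$. The vanishing follows from the same fact for a cyclic cover and from the Hodge decomposition, which holds for Moishezon manifolds.

(2) We have $H^1(Z,L)=0$, so $\Def(Z,S)$ is smooth over the smooth space $\Def(Z)$. The tangent map to $\Def(S)$ is obtained by applying $\mathbb{H}^1$ to
$$[T_Z\to \OO_S(S)]\longrightarrow[T_Z|_S\to\OO_S(S)].$$
Its cokernel injects in $H^2(T_Z(-S))=H^2(\Omega^2_Z)$, of dimension $\rho$. On the other hand, $\Def(S)$ is the quotient of the deformation space of the minimal resolution by the Weyl group of the singularities \cite{BW}. Their roots are orthogonal to $N$. Hence $\Def(S,N)$ is smooth of codimension $\rho$.
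\end{proof}

\subsection{Smith theory: the case $p=2$}

This case is essentially contained in \cite{En1,En2}. Let $X$ be given by $w^2=F$. Let $B=\{F=0\}$, let $\widetilde B$ be its minimal resolution, $H$ the plane class and $E_i$ the exceptional curves. Take a non-integral class on a small resolution of $X$. Let $I\neq\emptyset$ be the set of nodes where it is nonzero, and put $E_I=\sum_{i\in I}E_i$.

\begin{lemma}
One of $E_I$ and $H+E_I$ is divisible by $2$ in $\Pic\widetilde B$.
\end{lemma}

\begin{proof}
Let $X_t$ be a smoothing, branched along $B_t$. We identify $B_t$ differentiably with $\widetilde B$. The Smith sequence \cite[Chapter III]{Br}, with coefficients in $\F_2$, is
$$H_4(\PP^3,B_t)\longrightarrow H_3(\PP^3,B_t)\oplus H_3(B_t)\longrightarrow H_3(X_t).$$
Here $H_4(\PP^3,B_t)=\F_2$ and $H_3(B_t)=0$, and $H_3(\PP^3,B_t)$ injects in $H_2(B_t)$. The second map takes a relative cycle to its preimage. The class $H\neq0$ bounds in a plane, and the K3 surface over this plane has $H_3=0$. So $H$ generates the kernel.

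The class $E_i$ is sent to the vanishing $3$-sphere of the node. The Poincar\'e dual of our non-integral class is a chain whose boundary is the sum of these spheres over $I$. Hence $E_I$ lies in the kernel.
\end{proof}

Since $X$ is factorial, $F$ is not a square modulo an irreducible form of degree at most $3$. It follows that no plane, and no quadric other than a double plane, cuts on $B$ a cycle divisible by $2$. For a plane or an irreducible quadric, this is because the class group has no torsion. For a pair of planes, each plane would cut an even cycle, since that cycle has degree $6$.

Assume that $|I|\leq30$. We have $K_{\widetilde B}=2H$ and $\chi(\OO_{\widetilde B})=11$.

If $E_I$ is even, put $D=H-E_I/2$. Then $\chi(D)=8-|I|/4>0$. As $(K-D)\cdot E_i=-1$ for $i\in I$, we have $h^2(D)=h^0(K-D-E_I)=h^0(D)$. So $D$ is effective, and $2D+E_I$ is cut by a quadric which is not a double plane. This is impossible.

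If $H+E_I$ is even, put $D=(3H-E_I)/2$. Then $\chi(D)=2+(27-|I|)/4$ is an integer, so it is at least $2$. Moreover $h^2(D)=h^0((H-E_I)/2)=0$, because no plane cuts an even cycle. Two independent sections $s_1,s_2$ of $D$ give cubic forms $C_{ij}$ with divisors $(s_i)+(s_j)+E_I$, and
$$C_{11}C_{22}-C_{12}^2=\lambda F.$$
If $\lambda\neq0$, then $F$ is a square modulo $C_{11}$. If $\lambda=0$, then $C_{11}=\ell m^2$ with $\ell,m$ linear, and $\ell$ cuts an even cycle. Both are impossible. Hence $\mu\geq31$.

\subsection{Unimodular lattices: the case of odd $p$}

We take $E_7$ negative definite. A root is a vector of square $-2$.

\begin{lemma}\label{E7}
For every $c\in\F_p$ there is $\chi\in E_7\otimes\F_p$ with $\chi^2=c$ which has nonzero product with at least $62\theta$ of the $63$ positive roots.
\end{lemma}

\begin{proof}
For $p=3$, take the fundamental weights of squares $-7/2$, $-4$, $-6$. They represent the three values of $c$. The roots orthogonal to them modulo $3$ form $A_6$, $D_5+A_1$ and $A_5+A_2$. This leaves $42$, $42$ and $45$ positive roots.

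Let $p\geq5$. There are at least $p^6-p^3$ nonzero vectors of square $c$. At most $p^5+p^3-p^2$ of them are orthogonal to a given root. So on average such a vector is orthogonal to at most
$$\frac{63}{p}+\frac{63}{p^3-1}\leq 1+\frac{62}{p}$$
positive roots.
\end{proof}

We will use the quasi-pullback of the Borcherds form.

\begin{thm}[\cite{BKPS}, {\cite[Section 8]{GHS}}]\label{borcherds}
Let $T'$ be a primitive sublattice of signature $(2,19)$ in an even unimodular lattice $\Lambda'$ of signature $(2,26)$. Let $2n$ be the number of roots of $T'^\perp$. There is a holomorphic modular form of weight $12+n$ and character $\det$ for the stable orthogonal group of $T'$, which vanishes exactly on the hyperplanes $r^\perp$, for $r$ a root of $\Lambda'$ outside $T'^\perp$.
\end{thm}

\begin{proof}[End of the proof of Proposition \ref{sextic}]
Let $\alpha$ be a non-integral class on a small resolution $Z$ of $X$. By Lemma \ref{periods}, we may assume that a very general $S\in|L|$ has Picard number $1$. Put $T=L^\perp\subset H^2(S,\Z)$. After subtracting a multiple of $L$, we have $0\neq\alpha|_S\in T\otimes\F_p$.

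The lattice $T\oplus E_7$ has index $2$ in an even unimodular lattice $\Lambda$. Choose $\chi$ as in Lemma \ref{E7}, with $\chi^2=-(\alpha|_S)^2$. Lift $\alpha|_S+\chi$ to a vector $x\in\Lambda$ with $p^2\mid x^2$. The Kneser neighbour
$$\Lambda'=\{y\in\Lambda\mid x\cdot y\equiv0 \bmod p\}+\Z\,\frac{x}{p}$$
is even and unimodular. Put $T'=\Lambda'\cap T_\Q$. Since $\alpha|_S\neq0$, the vector $x$ is not congruent modulo $p$ to a vector of $E_7$. Therefore $T'^\perp$ is the kernel of $\chi$ in $E_7$. The form $\Phi$ of Theorem \ref{borcherds} thus has weight
$$k\leq 75-62\theta .$$

Take a general pencil in $|L|$ containing $S$. Its members have at most one node. The residues of a rational $3$-form show that its Hodge bundle is $\OO_{\PP^1}(1)$. Exactly $150-2\mu$ members, the class of $B$, have a node at a smooth point of $X$.

Their vanishing cycles are zero in $H_2(Z,\Z)$. So they are orthogonal to $L$ and to $\alpha$, and they are roots of $T'$. The reflections in these roots generate the monodromy group, because the monodromy is trivial around the members through a node of $X$. Hence $\Phi^2$ pulls back to a holomorphic section of $\OO_{\PP^1}(2k)$. This section is nonzero at $S$, and it vanishes at the $150-2\mu$ points. We get $150-2\mu\leq2k$, that is, $\mu\geq62\theta$.
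\end{proof}

\section{Cohomology of a weak Fano threefold with small anticanonical morphism}

\subsection{Statement of the main theorem}

We call a smooth projective weak Fano threefold \emph{small} if its anticanonical morphism $\tau:Y\to X$ contracts no divisor. These are the projective small resolutions of terminal Fano threefolds.

\begin{thm}\label{main}
Let $Y$ be a small weak Fano threefold. Then $H^*(Y,\Z)$ is torsion free.
\end{thm}

Since $Y$ is simply connected, it is enough to show that the birational invariant $\Tors H^3(Y,\Z)$ vanishes.

\subsection{Reminder on terminal Fano threefolds}

A small weak Fano threefold $Y$ is a Mori dream space \cite{BCHM}. Its small extremal contractions are flopping \cite{Mo}, and flops preserve smoothness \cite{Ko}. So every movable divisor becomes semiample after flops, on another small weak Fano threefold. A general $S\in|L|$ is a smooth K3 surface (see \cite[Section 4]{CHNP}). By Lemma \ref{periods}, the form
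$$(D,D')=L\cdot D\cdot D'$$
on $\Pic Y$ is even and hyperbolic.

We say that $Y$ has a \emph{pencil of degree $d$} if a flop of $Y$ maps to $\PP^1$ with general fibre a del Pezzo surface of degree $d$. Any nonzero movable divisor of square zero gives a pencil.

\begin{thm}[{\cite[Theorems 1.1, 3.1 and Section 4]{Pr}}, \cite{JR1}]\label{prokhorov}
Let $X$ be a terminal Fano threefold of genus $g$.
\begin{itemize}
\item[(1)] Let $X$ be prime. If $|-K_X|$ has base points, then $X$ carries a pencil of surfaces of degree $1$. Otherwise $-K_X$ is very ample, or it defines a double cover $X\to W$, where $W$ is $\PP^3$ $(g=2)$, a quadric $(g=3)$, or the cone over a smooth cubic scroll $(g=4)$.
\item[(2)] Let $X$ be prime and irrational with $g\geq5$. If $X$ contains a plane, then it is birational to a smooth cubic, or it is trigonal and carries a pencil of cubic surfaces.
\item[(3)] If $X$ is factorial, singular and irrational, of Picard number $1$, then $g\leq9$.
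\item[(4)] If $X$ has no surface of degree $1$, then a small factorialization of $X$ reaches a Mori fibre space by divisorial extremal contractions. All the steps are terminal factorial weak Fano threefolds, and each contraction raises the genus.
\end{itemize}
\end{thm}

\subsection{Plan of the proof}

We argue with a counterexample for which $L^3$ is maximal. There are three steps.
\begin{itemize}
\item[1)] We extend Proposition \ref{sextic} to a lower bound for weights on all nodal prime Fano threefolds (Sections \ref{secnodes} and \ref{secweight}).
\item[2)] We exclude two kinds of fibrations. We deduce that $X$ is prime and that the effective cone of $Y$ is generated by planes and quadrics. An average of weights then gives $\rho\geq10$ (Sections \ref{secfib} and \ref{secmax}).
\item[3)] We show that $\rho\leq9$ (Section \ref{secend}).
\end{itemize}

\subsection{Deformation to nodes}\label{secnodes}

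\begin{lemma}\label{nodes}
Let $Z$ be a small resolution of a terminal prime Fano threefold $X$, with $|L|$ base point free. Then $Z$ has arbitrarily small deformations whose anticanonical model is nodal.
\end{lemma}

\begin{proof}
We first describe $X$ over the vertex of $W$, when $X$ is a double cover of a cone.

For $g=4$, the cone is the image of the scroll $\F(2,1,0)$, with fibre coordinates $x_1,x_2,x_3$. In the equation $w^2=F$, the coefficient of $x_1^ax_2^bx_3^{4-a-b}$ has degree $2a+b-2$. The constant coefficient of $x_1x_3^3$ is nonzero, since otherwise the cover is singular along $x_1=x_2=0$. So this curve has normal bundle $\OO(-1)^2$, and the vertex is a node of $X$.

For $g=3$, the quadric has corank $1$. If the cover is unramified at the vertex, we get two nodes. If it is ramified, the branch equation has a nonzero linear part, because $X$ has hypersurface singularities. A general anticanonical section through this point then has a singularity $A_3$.

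Now let $x$ be a singular point which is not a node. A general anticanonical section through $x$ is Du Val at $x$, with root lattice $R$, and smooth elsewhere. Let $S\subset Z$ be its preimage and $N=\Pic Z$.

We claim that $R\cap N_\Q=0$, except at a ramified vertex, where its rank is at most $1$. Suppose that $D|_S$ is supported over $x$. Fix a general $S'\in|L|$. Then $S\cap S'$ is a general member of $|L_{S'}|$, and $D$ is trivial on it. So $D|_{S'}$ is a combination of components of members of a general pencil in $|L_{S'}|$. A member with only one node is irreducible, since $L_{S'}$ is $2$-connected \cite{SD}. If $L$ is very ample on $X$, it follows that $D$ is proportional to $L$, so $D=0$. For a double cover, the components are preimages of curves on $W$, so $D$ is the pullback of a Weil $\Q$-divisor on $W$. If $W$ is smooth at the image of $x$, then $D$ is orthogonal to $R$, so $D=0$. At the vertex, such classes of degree zero have rank $1$. This proves the claim.

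Stratify $\Def(S,N)$ according to the roots of $R$ which remain algebraic. The codimension of a stratum is the rank of these roots modulo $N_\Q$. By Lemma \ref{periods} and Sard's theorem, for almost every small deformation $Z'$, the germ of $|-K_{Z'}|$ near $S$ maps transversally to all the strata.

Let $x'$ be a singular point of the deformed model near $x$. The sections through $x'$ form a hyperplane, so their root lattice has rank at most $1$ modulo $N_\Q$. In particular $x'$ is not a ramified vertex, and after a first deformation we may assume that $R\cap N_\Q=0$. The root lattice at $x'$ is then $A_1$, and $x'$ has an equation $uv=z^2-s^{2k}$. The period of the root vanishes to order $k$ along the hyperplane. By transversality, $k=1$.
\end{proof}

\subsection{The weight of a non-integral class}\label{secweight}

\begin{prop}\label{weight}
Let $Z$ be a small resolution of a nodal prime Fano threefold of genus $g$. If $\alpha\in H^2(Z,\F_p)$ is non-integral, then
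$$\wt(\alpha)>\theta(h_g+8).$$
\end{prop}

\begin{proof}
Let $w_g$ be the least weight of a non-integral class on any such $Z$ of genus $g$. Assume that it is finite, and attained by $\alpha$. By Theorem \ref{smoothing} and \eqref{conifold}, we may smooth the nodes where $\alpha$ vanishes, so that $X$ has exactly $w_g$ nodes. If $\rho>1$, some integral class has nonzero weight, and adding a suitable multiple of it lowers the weight of $\alpha$. So $X$ is factorial. By \eqref{euler} and Proposition \ref{sextic},
$$0<w_g\leq h_g,\qquad w_2\geq\theta(h_2+10).$$

Let $g\geq3$. By Lemma \ref{periods} we may assume that a very general anticanonical section has Picard number $1$. Then $-K_X$ is very ample. Let $Z^+$ be the blowup of $Z$ along the curve over a node $x$, with exceptional quadric $E$. The class $-K_{Z^+}=L-E$ defines the projection from $x$. It is base point free, with cube $2g-4$. The manifolds $Z$ and $Z^+$ have the same deformations, and $H^2(T_{Z^+})=0$.

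By Lemma \ref{periods}, we may assume that a smooth member of $|L-E|$ has rational Picard group spanned by $L$ and $E$, with form $\langle2g-2\rangle\oplus\langle-2\rangle$. The orthogonal complement of $L-E$ is spanned by $L-(g-1)E$, of square $-2(g-1)(g-2)$. It contains no root, since $(g-1)(g-2)$ is not a square. Therefore the anticanonical morphism $Z^+\to X^+$ contracts no divisor.

There is a line through $x$. Otherwise, after smoothing the other nodes, we would obtain a smooth Fano threefold of Picard number $2$ by blowing up a node of a prime Fano threefold. The list of \cite{MM} contains none. So $X^+$ has Picard number $1$. It is prime, because $E$ has degree $2$. By Lemma \ref{nodes}, we may assume that it is nodal.

The exceptional curves of $Z^+\to X^+$ are $w_g-1$ old curves and the transforms of the $m$ lines through $x$. The blowup raises the Euler number by $2$, so \eqref{euler} gives $m=h_{g-1}-h_g+2$. Each line meets $E$ once. Taking the average of $\wt(\alpha+kE)$ over $k\in\F_p$, we get
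$$w_{g-1}\leq w_g-1+\theta(h_{g-1}-h_g+2).$$
Hence $w_{g-1}$ is finite, and by induction
$$h_g\geq w_g\geq\theta(h_g+10)-(g-2)(2\theta-1).$$
For $g=5$ this reads $14\geq18\theta+3$, which forces $p=2$. So $g\leq4$ or $p=2$. In both cases $(g-2)(2\theta-1)<2\theta$.
\end{proof}

\subsection{Fibrations}\label{secfib}

In this section $Y$ is any small weak Fano threefold.

\begin{lemma}\label{conic}
If $Y$ has a divisor of Iitaka dimension $2$, then $\Tors H^3(Y,\Z)=0$.
\end{lemma}

\begin{proof}
Among the contractions $f:Y\to V$ from flops of $Y$ onto normal projective surfaces, choose one with $\rho(V)$ maximal. Suppose that a divisor lies over a point $v$. Let $A$ be very ample on $V$, and let $G\neq0$ be the fixed part of the pullbacks of the members through $v$. After flops over $V$, the movable divisor $f^*A-G$ is relatively semiample. It defines a contraction onto a surface $V'\to V$. As $G$ is not numerically a pullback from $V$, we get $\rho(V')>\rho(V)$. So all the fibres of $f$ are curves.

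By \cite{Mo}, the minimal model program over $V$ consists of blowdowns to smooth curves, and it ends with a standard conic bundle. Its base is $V$, since no divisor lies over a point. So $V$ is a smooth rational surface. Moreover $-K_V$ is big, since $V$ is of Fano type \cite[Lemma 2.8]{PS}.

If the discriminant has $c\geq1$ connected components, the torsion is $(\Z/2\Z)^{c-1}$; if it is empty, the torsion is zero (see \cite{AM}, \cite[Theorem 11.3.14]{CS}). No connected component $\Delta$ is a tree of rational curves, so $h^0(K_V+\Delta)=p_a(\Delta)\geq1$. Hence $\Delta=(K_V+\Delta)-K_V$ is big. By the Hodge index theorem, two big curves meet. So $c\leq1$.
\end{proof}

\begin{lemma}\label{irreducible}
If $Y$ has a pencil all of whose fibres are irreducible, then $\Tors H^3(Y,\Z)=0$.
\end{lemma}

\begin{proof}
The minimal model program over $\PP^1$ only blows down horizontal divisors to smooth curves. By Lemma \ref{conic}, we may assume that it ends with a del Pezzo fibration $Y'\to\PP^1$, with $Y'$ smooth and $\rho(Y')=2$. If the degree is at least $5$, then $Y'$ is rational. So let the degree be at most $4$. Let $F$ be a general fibre and $R=K_F^\perp\subset H^2(F,\Z)$ its root lattice.

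Let $\alpha\in H^2(Y',\F_p)$. It is enough to show that $\alpha$ vanishes on $R$. Indeed, after subtracting a multiple of $K_{Y'}$ we then have $\alpha|_F=0$. By the Leray spectral sequence, $\alpha$ vanishes over an affine open subset of $\PP^1$, so it is a multiple of the fibre class.

Every fibre $F_t$ is normal. Indeed, $\mathcal{E}xt^1(\Omega_{F_t},\OO)$ is a quotient of the trivial normal bundle of $F_t$ in $Y'$. It is also a quotient of its ample normal bundle as a weighted complete intersection, so its support is finite. By \cite{HW}, $F_t$ is Du Val or a cone over an elliptic curve. For a cone we have $H_2(F_t,\Z)=\Z$, so $R$ maps to zero in $H_2(Y',\Z)$ and we are done.

Suppose that all the fibres are Du Val. After a finite base change there is a simultaneous resolution $\pi:\mathcal S\to C$ with trivial monodromy. Extend the classes $\beta\in R$ additively to line bundles $D_\beta$ on $\mathcal S$. If $\beta$ is a root, then $R\pi_*D_\beta$ is a torsion sheaf in degree $1$, supported where $\beta$ is effective. By Riemann--Roch,
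$$-\chi(D_\beta)-\chi(-D_\beta)=q(\beta),\qquad\text{where}\quad q(\beta)=\tfrac12K_{\mathcal S}\cdot D_\beta^2+\chi(\OO_{\mathcal S})\beta^2 .$$
So the quadratic form $q$ is positive on the roots which are vanishing cycles of singular fibres, and zero on all the other roots.

Let $R'$ be the root system formed by the roots on which $\alpha$ vanishes. It contains the vanishing cycles, since $Y'$ is smooth. These span $R_\Q$, since $\rho(Y')=2$. Let $\bar q$ be the average of $q$ under the Weyl group of $R'$. It is positive on each irreducible component of $R'$, hence positive definite. But it is zero on the roots outside $R'$. So there are no such roots.
\end{proof}

\subsection{A counterexample of maximal degree}\label{secmax}

By Theorem \ref{smoothing}, the number $L^3$ is bounded. From now on, $Y$ is a small weak Fano threefold with $p$-torsion in $H^3(Y,\Z)$, for which $L^3$ is maximal. Its flops and its small deformations have the same property. As $Y$ is not Fano, $\rho\geq2$.

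Let $E$ be a prime divisor of Iitaka dimension $0$. After flops, it is the exceptional divisor of a $K$-negative extremal contraction $Y\to Y'$, of one of the types listed in \cite{Mo}. If this is the blowup of a smooth point, then $Y'$ is a counterexample of larger degree. If it is the blowup of a curve $\Gamma$ of genus $\gamma$, then
$$-K_{Y'}\cdot\Gamma=L^2\cdot E+2\gamma-2,\qquad -K_{Y'}^3=L^3+2L^2\cdot E+2\gamma-2.$$
So $Y'$ is again a counterexample of larger degree, unless $\gamma=0$ and $L^2\cdot E=1$. Two possibilities remain.
\begin{itemize}
\item $E$ has degree $1$. It is $\PP^2$, or $\F_1$ with its negative section contracted by $\tau$. We call it a \emph{plane}.
\item $E$ is a quadric surface of degree $2$, contracted to a point. We call it a \emph{quadric}. In this case $(E,D)$ is even for all $D\in\Pic Y$.
\end{itemize}

\begin{lemma}\label{prime}
The effective cone of $Y$ is generated by planes and quadrics. The model $X$ is prime, and $|L|$ is base point free.
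\end{lemma}

\begin{proof}
By Lemma \ref{conic}, a prime divisor on an extremal ray of the effective cone has Iitaka dimension $0$ or $1$. By Lemma \ref{irreducible}, every pencil has a reducible fibre, so its class is not extremal. This proves the first assertion.

Write $L=\sum a_iE_i$, where all the generators appear with $a_i>0$. By the Hodge index theorem, the graph with edges $(E_i,E_j)>0$ is connected. All the curves in one surface $\tau(E_i)$ are numerically proportional on $X$, and adjacent surfaces share a curve. So for $D\in\Pic X$ there is a number $a$ with $(D-aL,E_i)=0$ for all $i$. Hence $D=aL$. The index of $X$ is $1$, because $E_i$ has degree at most $2$.

Finally, a pencil of degree $1$ has irreducible fibres. So Theorem \ref{prokhorov}(1) and Lemma \ref{irreducible} exclude base points.
\end{proof}

By Lemma \ref{nodes}, we assume from now on that $X$ is nodal, with $\mu$ nodes.

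\begin{lemma}\label{lower}
The system $|L|$ embeds $\tau(E)$ for every plane or quadric $E$. Moreover, $\rho\geq10$.
\end{lemma}

\begin{proof}
The first assertion can fail only if a quadric $E$ is a double cover of a plane. Then $X$ is a double cover of $W$. As $(E,E)=-2$, this plane cuts a line of square $-1$ on a hyperplane section of $W$. So $g=4$ and $E=L-2F$, where $F$ is the class of the pencil of degree $2$. A reducible fibre of this pencil contains a plane $\Pi$, and $(E,\Pi)=1$ is odd. This is a contradiction.

Let $C$ be the curve over a node. Since $Y$ is projective, $E\cdot C\neq0$ for some plane or quadric $E$. A quadric cone with its vertex at a node is a Cartier divisor there. So $\tau(E)$ is smooth at the node, and $E\cdot C=\pm1$.

Let $\alpha$ be non-integral. It follows that the average of $\wt(\alpha+D)$ over $D\in\Pic Y\otimes\F_p$ is exactly $\theta\mu$. Proposition \ref{weight} gives $\mu>h_g+8$. By \eqref{euler}, $\rho\geq10$.
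\end{proof}

\subsection{The end of the proof of Theorem \ref{main}}\label{secend}

\subsubsection{Pencils}

\begin{lemma}\label{pencil}
The threefold $Y$ has no pencil of degree $2$ or $3$. If it contains no plane, it has no pencil at all.
\end{lemma}

\begin{proof}
Let $Y\to\PP^1$ be a pencil of degree $d$. Then $2\leq d\leq4$, and the components of the reducible fibres are planes and quadrics. If there is no plane, then $d=4$ and each reducible fibre is a pair of quadrics. When $d=4$ we only consider this case.

Let $\rho_\eta$ be the Picard number of the generic fibre. This surface is irrational over $\C(t)$, so it does not dominate birationally a del Pezzo surface of degree at least $5$. By Lemma \ref{conic}, it has no conic bundle; in particular, for $d=3$ it contains no line. Hence $\rho_\eta=1$ for $d=3,4$, and $\rho_\eta\leq2$ for $d=2$. If the fibre over $t$ has $m_t$ components, then
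$$\rho=1+\rho_\eta+\sum_t(m_t-1).$$

The class $L$ is ample on a general $S\in|L|$. The fibres of the elliptic pencil on $S$ have degree $d\leq4$, so they are reduced. By Kawamata--Viehweg vanishing, their equations lift to the relative anticanonical model $X'\to\PP^1$. Thus $X'$ is a family of double planes, of cubics, or of intersections of two quadrics. It is nodal, say with $\nu$ nodes. Its virtual Euler number $e$, computed from its equations as if it were smooth, is
$$e=9L^3-88,\qquad 4L^3-54,\qquad 2L^3-32\qquad\text{for } d=2,3,4.$$
Indeed, $e-2(12-d)$ and $L^3-6d$ are linear in the degree of the ambient bundle and the degree of the equations. Both are unchanged by twisting the bundle, so they are proportional. The constant is read off from a Lefschetz pencil on a del Pezzo threefold of degree $d$, where $L^3=4d$ and $e=-16,-6,0$. The Euler number of $Y$ is $e+2\nu$, so
$$e+2\nu\leq2+2\rho.$$

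Near a reducible fibre, the equations of $X'$ have the form
$$w^2-q^2=tF_4,\qquad \ell q=tF_3,\qquad\text{or}\qquad x_0x_1-tF_2=q=0.$$
Here $q$ is quadratic and $F_i$ has degree $i$. The points of the fibre where $w=q=F_4=0$, where $\ell=q=F_3=0$, or where $x_0=x_1=q=F_2=0$, are singular on $X'$. Since they are nodes, these intersections are transversal. We find $8$, $6$ and $4$ nodes. In the same way, a fibre made of three planes has $9$ nodes. So for $d=2,3,4$ we have respectively
$$\nu\geq8(\rho-3),\qquad \nu\geq\tfrac92(\rho-2),\qquad\nu\geq4(\rho-2).$$
As $L^3\geq2$, we get $\rho\leq8$, $\rho\leq9$ and $\rho\leq7$. This contradicts Lemma \ref{lower}.
\end{proof}

\subsubsection{Reduction to genus 2}

Suppose that $Y$ contains no plane, and apply Theorem \ref{prokhorov}(4). By Lemmas \ref{conic} and \ref{pencil}, the program ends with a factorial Fano threefold of Picard number $1$. It is irrational and singular, because of the torsion. Its genus is at least $g+\rho-1\geq11$. This contradicts Theorem \ref{prokhorov}(3).

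So $Y$ contains a plane $\Pi$. If $X$ is a double cover with $g=3$ or $4$, then $W$ contains a pencil of planes, which gives a pencil of degree $2$. If $X$ is a quartic, the hyperplanes through $\Pi$ give a pencil of degree $3$. If $g\geq5$, Theorem \ref{prokhorov}(2) gives a pencil of degree $3$. Lemma \ref{pencil} excludes all these cases.

If $g=4$ and $X\subset\PP^5$, then $|L-\Pi|$ is a net, which is base point free on the small blowup of $X$ along $\Pi$. Its square is $2$, so it has Iitaka dimension $2$. Lemma \ref{conic} excludes this case. Hence $g=2$.

\subsubsection{Planes on a sextic double solid}

Let $X$ be given by $w^2=F$. The planes come in conjugate pairs, with $\Pi+\Pi'=L$. Two distinct planes which are not conjugate have product $0$ or $1$.

\begin{lemma}\label{triangle}
There is no quadric on $Y$, and there are no three planes with pairwise products $1$.
\end{lemma}

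\begin{proof}
For a quadric $E$, the numbers $(E,\Pi)$ and $(E,\Pi')$ are even and have sum $2$. So we may assume that $(E,\Pi)=2$. Let $D$ be $E+\Pi$, or the sum of the three planes. It has degree $3$ and square $0$.

The surface $\tau(D)$ maps finitely and birationally onto a reduced cubic surface $\{C_0=0\}$. Over a general plane this map is an isomorphism, since both curves have arithmetic genus $1$. So it is an isomorphism outside a finite set. As the cubic is Cohen--Macaulay, $w|_{\tau(D)}$ is the restriction of a cubic form $c$. Hence $F=c^2-C_0C_1$. The function $(w-c)/C_0$ shows that the conjugate of $D$ is movable. We get a pencil of degree $3$, contrary to Lemma \ref{pencil}.
\end{proof}

Let $k$ be the number of conjugate pairs. By Lemmas \ref{prime} and \ref{triangle}, $\rho\leq k+1$. Choose planes $\Pi_1,\dots,\Pi_k$, one in each pair, with $(\Pi_1,\Pi_j)=0$ for $j>1$. Then $(\Pi_i,\Pi_j)=0$ for all $i\neq j$, since otherwise $\Pi_1',\Pi_i,\Pi_j$ contradict Lemma \ref{triangle}.

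Write $\Pi_i=\{w=c_i\}$ over a plane $P_i\subset\PP^3$. On the line $P_i\cap P_j$ we have $c_i=-c_j\not\equiv0$. It follows that the $k-1$ lines $\ell_j=P_1\cap P_j$ are distinct, and that $c_1$ vanishes wherever two of them meet.

A zero of $c_1$ on $\ell_j$ is an isolated point of $\tau(\Pi_1)\cap\tau(\Pi_j)$, hence a node. The planes $P_1$ and $P_j$ touch the tangent cone of $\{F=0\}$ there along distinct rulings. So $\ell_j$ is transversal to the curve $c_1=0$. Thus each $\ell_j$ carries exactly three nodes, and any two of these lines meet at a node.

The plane $P_1$ contains at most $15$ nodes: if $F=c_1^2+x_0F_5$ and $P_1=\{x_0=0\}$, they are given by $c_1=F_5=0$. If the lines are concurrent, then $1+2(k-1)\leq15$. If they are not, then at most three of them pass through any point, because they meet a line which avoids this point in distinct nodes. Each line then meets at most six others.

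In both cases $k\leq8$, so $\rho\leq9$. This contradicts Lemma \ref{lower} and proves Theorem \ref{main}.

\section{Application to semi-Fano threefolds and building blocks}

\subsection{Construction}

We follow \cite{CHNP}. A weak Fano threefold $Y$ is \emph{semi-Fano} if its anticanonical morphism contracts no divisor to a point. Assume that $|-K_Y|$ is base point free, and let $Z$ be the blowup of $Y$ along the base curve $\Gamma$ of a general anticanonical pencil. The complement of a smooth fibre of $Z\to\PP^1$ is an asymptotically cylindrical Calabi--Yau threefold. The twisted connected sum construction glues two of these, each multiplied by a circle, into a compact $G_2$-manifold.

\subsection{The results}

\begin{cor}\label{semi}
Let $Y$ be a semi-Fano threefold with $|-K_Y|$ base point free. Assume that its anticanonical model is not singular along any curve of anticanonical degree $1$. Then $H^*(Y,\Z)$ and $H^*(Z,\Z)$ are torsion free.
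\end{cor}

\begin{proof}
Let $S\in|L|$ be general, and let $N=\Pic Y$. Up to sign, a root of $\Pic S$ orthogonal to $L$ is effective and lies over one point of a singular curve of $X$. This curve meets the image of $S$ in at least two points, which the monodromy permutes transitively. So the root is not invariant, and it does not belong to $N_\Q$.

By Lemma \ref{periods}, a very general small deformation $(Y',S')$ has $\Pic(S')_\Q=N_\Q$. So $S'$ contains no curve of degree zero, and the semi-Fano threefold $Y'$ is small. Theorem \ref{main} applies to $Y'$, which is diffeomorphic to $Y$. Finally, $H^i(Z,\Z)=H^i(Y,\Z)\oplus H^{i-2}(\Gamma,\Z)$.
\end{proof}

We can also restate Theorem \ref{main} in terms of the examples of \cite{AM} and \cite{IKP}.

\begin{cor}
Let $X$ be a terminal Gorenstein Fano threefold. If a projective resolution of $X$ has a nonzero Brauer group, then $X$ has no projective small resolution.
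\end{cor}

\end{document}
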